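\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{C}(S)}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wi}{\mathbf{i}}
\newcommand{\wj}{\mathbf{j}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{\sc Stationary minimal surfaces on chord-arc and $C^{1,\mu}$ supports:
failure of boundary regularity and a sharp Lipschitz threshold}
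\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimal discs in $\R^3$ that are stationary for the Dirichlet integral with a free boundary on a surface $S$. Dierkes, Hildebrandt, K\"uster and Wohlrab asked whether they are H\"older continuous up to the boundary if $S$ satisfies a chord-arc condition, and of class $C^{1,\mu}$ if $S$ is of class $C^{1,\mu}$. We answer both questions in the negative. Discontinuous stationary discs exist on $(1+\ep)$-bi-Lipschitz spheres for every $\ep>0$, and on $C^{1,\mu}$ spheres for every $\mu<1$. For supports that are graphs with Lipschitz constant $L$ we find the exact threshold: isolated boundary singularities are always removable if and only if $L\le1$, and the optimal H\"older exponent is then $1-\frac2\pi\arctan L$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns minimal surfaces parametrized on the unit disc $D$, that is, nonconstant solutions $X\in H^1(D,\R^3)$ of
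\begin{equation}\label{min}
\Delta X=0,\qquad |X_x|=|X_y|,\qquad X_x\cdot X_y=0,
\end{equation}
whose boundary is free to move on a support surface $S\subset\R^3$. We write
\[
\CS=\{Y\in H^1(D,\R^3):\ Y\in S\text{ a.e.\ on }\partial D\},\qquad
\Dir(Y)=\frac12\int_D|\nabla Y|^2 .
\]

\begin{Definition}\label{def}
A minimal surface $X\in\CS$ is stationary if
\begin{equation}\label{stat}
\Dir(Y)=\Dir(X)+o(\|Y-X\|_{H^1})\qquad\text{as }Y\to X\text{ in }H^1,\quad Y\in\CS .
\end{equation}
\end{Definition}

Such a surface is also stationary in the sense of \cite{DHKW} and \cite[Section 1.4]{DHT}, where the derivative of $\Dir$ is required to vanish along inner and outer variations. For inner variations this follows from \eqref{min}. Outer variations are the families $X+\ep\phi_\ep\in\CS$ for which $\Dir(\phi_\ep)$ is bounded and $\phi_\ep$ converges a.e.\ to an $H^1$ map. By Poincar\'e's inequality $\phi_\ep$ is then bounded in $H^1$ as $\ep\to0$, so \eqref{stat} applies. The discs we construct also solve the weak Euler--Lagrange equation
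\begin{equation}\label{EL}
\int_D\nabla X\cdot\nabla\phi=0\quad\text{for all }\phi\in H^1(D,\R^3)\text{ with }\phi\in T_XS\text{ a.e.\ on }\partial D .
\end{equation}

Minimizers need very little from $S$. One says that $S$ satisfies a \emph{chord-arc condition} if any two nearby points of $S$ can be joined in $S$ by an arc whose length is at most a fixed multiple of their distance. Under this condition minimizers are H\"older continuous up to the free boundary; see \cite{Hil,GH} and \cite[Chapter 2]{DHT}. Examples going back to Courant \cite{Cou} show that some condition is needed.

For stationary surfaces, boundary continuity was proved by Gr\"uter, Hildebrandt and Nitsche \cite{GHN} and by Dziuk \cite{Dz}. These results, and their extensions in \cite{Jost,Gr,Sche,Schi}, assume that $S$ is at least of class $C^2$. In the scholia to \cite[Chapter 7]{DHKW}, and again in those to \cite[Chapter 2]{DHT}, the problem is posed of closing this gap by proving the following two statements.
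\begin{itemize}
\item[(A)] If $S$ satisfies a chord-arc condition, then stationary minimal surfaces are H\"older continuous up to the free boundary.
\item[(B)] If $S$ is of class $C^{1,\mu}$, then stationary minimal surfaces are of class $C^{1,\mu}$ up to the free boundary.
\end{itemize}

Our first result disproves (A), even for embedded discs that stay on one side of $S$ and for chord-arc constants arbitrarily close to $1$.

\begin{Theorem}\label{thA}
For every $\ep>0$ there are a $(1+\ep)$-bi-Lipschitz homeomorphism $\Psi$ of $\R^3$ and a stationary minimal surface $X\in\CS$, where $S=\Psi(\mathbb S^2)$, such that:
\begin{itemize}
\item[(i)] $S$ is smooth outside two circles;
\item[(ii)] $X$ is a smooth embedding of $\overline D\setminus\{\pm1\}$, maps $D$ into the open region enclosed by $S$, and meets $S$ orthogonally along $\partial D\setminus\{\pm1\}$;
\item[(iii)] $X$ is discontinuous at $\pm1$, where its cluster sets are the two circles.
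\end{itemize}
\end{Theorem}

The disc is a flat strip that spirals between the two circles. We obtain $S$ by twisting the plane of the strip around its edges. A quarter turn can be made with arbitrarily small distortion if it is spread over many scales, as observed by John \cite{John}.

Our second result disproves (B) for every exponent.

\begin{Theorem}\label{thB}
Let $0<\mu<1$. There are closed embedded $C^{1,\mu}$ surfaces $S$, arbitrarily close to $\mathbb S^2$ in $C^{1,\mu}$, and stationary minimal surfaces $X\in\CS$ satisfying \eqref{EL}, such that:
\begin{itemize}
\item[(i)] $X$ embeds $D$ into the open region enclosed by $S$;
\item[(ii)] $X$ is discontinuous at $\pm1$, and the image of every arc of $\partial D$ has Hausdorff dimension greater than $1$.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
The mechanism here is different. The disc touches $S$ tangentially along snowflake curves, on which the normal of $S$ oscillates so much that every test map in \eqref{EL} has zero trace. Thus below $C^{1,1}$ stationarity does not even force orthogonal contact. Theorem \ref{thB} settles (B) as posed. It says nothing about surfaces for which orthogonal contact is assumed in addition.
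\end{Remark}

Theorem \ref{thA} raises the question of which supports allow an isolated singularity of an otherwise classical solution. For Lipschitz graphs we give a complete answer. Let $B^+$ be the upper half of $D$ and let $I=(-1,1)$. We write $X=(v,w)$ with $v\in\R^2$ and $w\in\R$. If $X$ meets the graph of an $L$-Lipschitz function orthogonally along $I$, then
\begin{equation}\label{cone}
|v_y|\le L\,|w_y|\qquad\text{a.e.\ on }I .
\end{equation}
This is the only consequence of orthogonality that we need, and it makes sense even where $S$ has no tangent plane.

\begin{Theorem}\label{thC}
Let $S$ be the graph of an $L$-Lipschitz function on $\R^2$, with $0<L\le1$, and set
\[
\alpha=1-\frac2\pi\arctan L .
\]
Let $X\in H^1(B^+,\R^3)$ be a minimal surface with $X\in S$ a.e.\ on $I$. Assume that its trace is in $W^{1,p}_{loc}(I\setminus E)$, where $p>1/\alpha$ and $E$ is a countable, relatively closed subset of $I$, and that \eqref{cone} holds. Then $X\in C^{0,\alpha}_{loc}(B^+\cup I)$.
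\end{Theorem}

Neither continuity nor boundedness is assumed near $E$. The proof begins with a change of gauge that is classical for Riemann--Hilbert problems \cite{Mus}: we multiply $X_x-iX_y$ by a holomorphic factor that makes its third component real on $I$. An isolated singularity then becomes a simple pole. Near such a pole we find a curve on the minimal surface that joins two points of $S$ and is steeper than any chord of $S$.

Both the exponent and the range of $L$ are optimal.

\begin{Theorem}\label{thD}
{\rm(i)} For each $L\in(0,1]$, Theorem \ref{thC} is false with any H\"older exponent larger than $\alpha$.

\noindent{\rm(ii)} For each $L>1$ there are an $L$-Lipschitz graph $S$, smooth outside two circles, and a stationary minimal surface $X\in\CS$ which is smooth on $\overline D\setminus\{\pm1\}$, meets $S$ orthogonally along $\partial D\setminus\{\pm1\}$, and is discontinuous at $\pm1$.
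\end{Theorem}

So the best exponent decreases to $1/2$ as $L$ increases to $1$, and immediately afterwards continuity is lost.

These results contrast with the Plateau problem. There Kellogg's theorem holds for all minimal surfaces spanning a $C^{1,\mu}$ curve \cite{Nit}, and Allard's boundary theorem extends to $C^{1,\mu}$ boundaries \cite{Bou}. For earlier work on free boundaries with a nonsmooth support, namely a wedge, see Hildebrandt and Sauvigny \cite{HS}.

\medskip
The remaining sections have the following contents.
\begin{itemize}
\item[-] Section \ref{prel} collects the tools common to the proofs.
\item[-] Section \ref{secA} contains the proof of Theorem \ref{thA}.
\item[-] Section \ref{secB} contains the proof of Theorem \ref{thB}.
\item[-] Section \ref{secC} contains the proofs of Theorems \ref{thC} and \ref{thD}.
\item[-] Appendix \ref{app} establishes the oscillation estimate used in Section \ref{secB}.
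\end{itemize}

\section{Preliminaries: stationarity, Hardy spaces and a double spiral}\label{prel}

The parameter is $z=x+iy$. Points of $\R^3$ are written $(p,p_3)$ with $p\in\R^2\simeq\mathbb C$. Discs are denoted by $B(p,r)$, and $B_r=B(0,r)$. The positive constants $c,C$ may change from line to line.

\begin{Lemma}\label{lemstat}
Let $X\in\CS$ be a minimal surface, and suppose that $S$ is a $C^1$ surface near $X(z)$ for a.e.\ $z\in\partial D$.
\begin{itemize}
\item[(i)] If \eqref{EL} holds, then $X$ is stationary.
\item[(ii)] If $X\in C^1(\overline D\setminus\{\pm1\})$ and its normal derivative is orthogonal to $T_XS$ a.e.\ on $\partial D$, then \eqref{EL} holds.
\end{itemize}
\end{Lemma}

\head{Proof of Lemma \ref{lemstat}.}
(i) Let $Y_k=X+t_k\phi_k\in\CS$ with $\|\phi_k\|_{H^1}=1$ and $t_k\downarrow0$. Along a subsequence, $\phi_k\rightharpoonup\phi$ in $H^1$ and the traces converge a.e. Hence $\phi\in T_XS$ a.e.\ on $\partial D$, and
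\[
\frac{\Dir(Y_k)-\Dir(X)}{t_k}=\int_D\nabla X\cdot\nabla\phi_k+t_k\Dir(\phi_k)\longrightarrow\int_D\nabla X\cdot\nabla\phi=0 .
\]
Since the sequence was arbitrary, \eqref{stat} follows.

(ii) If $\phi$ vanishes near $\pm1$, this is Green's formula. A bounded test map is an $H^1$ limit of its products with logarithmic cut-off functions vanishing near $\pm1$. A general one is the $H^1$ limit of $\phi\min(1,k/|\phi|)$. Both operations preserve tangency. \qed

A holomorphic function $G$ on $B^+$ is \emph{of Hardy class $p$ at $x_0\in I$} if
\[
\sup_{0<y<\rho}\int_{x_0-\rho}^{x_0+\rho}|G(x+iy)|^p\,dx<\infty\qquad\text{for some }\rho>0 .
\]
We use the following classical facts \cite{Dur}. If $G$ is of Hardy class $1$ at $x_0$, it has nontangential limits a.e.\ near $x_0$, and these are nonzero a.e.\ unless $G\equiv0$. If the limits are real, $G$ extends holomorphically across $x_0$ by reflection. If they are bounded, $G$ is bounded near $x_0$.

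From the theory of quasiconformal maps \cite{Ahl,AIM} we need three facts. A quasiconformal map of $D$ onto a Jordan domain extends to a homeomorphism of the closures. A quasiconformal map is quasisymmetric on compact subsets of its domain. Finally, a properly embedded line of \emph{bounded turning} (each subarc has diameter at most $C$ times the distance between its endpoints) is the image of $\R$ under a quasiconformal homeomorphism of the plane.

\head{The spiral.}
Let $a=\sqrt2$ and $b=a+\delta$ with $0<\delta<1/2$. Let $A=\{a<|p|<b\}$, with polar coordinates $(r,\varphi)$ and frame $(e_r,e_\varphi)$. The function $\omega(r)=(r-a)(b-r)$ satisfies
\begin{equation}\label{om}
0<\omega\le\delta,\qquad|\omega'|\le\delta\qquad\text{on }(a,b).
\end{equation}
Let $\varrho:\R\to(a,b)$ solve $\varrho'=\omega(\varrho)$. It is an increasing diffeomorphism. The map
\[
\Theta(\varphi,\tau)=\varrho(\varphi+\tau)\,e^{i\varphi}
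\]
is a covering of $A$ whose deck group is generated by $(\varphi,\tau)\mapsto(\varphi+2\pi,\tau-2\pi)$. Thus $\tau=\varrho^{-1}(r)-\varphi$ is defined on $A$ modulo $2\pi$, and
\begin{equation}\label{tau}
\omega\,\nabla\tau=e_r-\frac\omega r\,e_\varphi .
\end{equation}

\begin{Lemma}\label{lemspi}
Let $\Gamma_0,\Gamma_1\subset\R\times[0,\pi]$ be disjoint properly embedded lines, invariant under $\varphi\mapsto\varphi+1$. Let $\Sigma$ be the region between them and let $\Omega=\Theta(\Sigma)$. Suppose that $h\in C^1(\overline A)$ solves the minimal surface equation in $\Omega$. Then the graph of $h$ over $\Omega$ is parametrized by a minimal surface $X=(v,h(v))\in H^1(D,\R^3)$, where $v:D\to\Omega$ is quasiconformal and extends to a homeomorphism of $\overline D\setminus\{\pm1\}$ onto $\Theta(\overline\Sigma)$. The cluster sets of $v$ at $\pm1$ are the two circles of $\partial A$.

If $\Sigma=\R\times(0,\pi)$ and $h$ is analytic in $A$, then $X$ is a smooth embedding of $\overline D\setminus\{\pm1\}$.
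\end{Lemma}

\head{Proof of Lemma \ref{lemspi}.}
The graph is simply connected and its projection onto the bounded domain $\Omega$ is quasiconformal. It therefore has a conformal parametrization $X$ on $D$. This map is harmonic, and $\Dir(X)$ equals the area, which is finite.

The map $\Theta(\varphi,\tau)\mapsto e^{\varphi-i\log r}$ is conformal and injective on $\Omega$. Its image is a Jordan domain in the Riemann sphere, bounded by the images of $\Gamma_0,\Gamma_1$ and by the points $0,\infty$. Its composition with $v$ extends to a homeomorphism of the closures, and after a M\"obius transformation of $D$ the points $\pm1$ correspond to $\varphi=\pm\infty$. This gives the statements on $v$. The last assertion follows by Schwarz reflection in analytic isothermal coordinates. \qed

\head{A flattened sphere.}
Fix $\chi_1\in C_c^\infty(B_5)$ with $\chi_1=1$ on $B_4$. For large $\ell$ put
\[
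\Psi_1(p,p_3)=\Big(p,\ p_3-\chi_1(p)\big(\ell-\sqrt{\ell^2-|p|^2}\big)\Big).
\]
Then $\|\Psi_1-\mathrm{id}\|_{C^2}\le C/\ell$. Let $S_0$ be the image under $\Psi_1$ of the sphere of radius $\ell$ centred at $(0,0,\ell)$. Within $B_4\times(-1,1)$, the region enclosed by $S_0$ is $\{p_3>0\}$. After translation and dilation by $1/\ell$, the surface $S_0$ is within $C\ell^{\mu-1}$ of $\mathbb S^2$ in $C^{1,\mu}$.

\section{Construction of a twisted sphere: the proof of Theorem \ref{thA}}\label{secA}

\head{Step 1:} {\it For small $\eta>0$ there is a diffeomorphism $T$ of the $(\tau,s)$-plane with the following properties.}
\begin{itemize}\it
\item[(a)] $T$ commutes with $\tau\mapsto\tau+2\pi$, is the identity for $|s|\ge1$, changes $\tau$ by at most $1$, and satisfies $\|DT^{\pm1}\|\le1+C\eta$.
\item[(b)] The curve $T(\{s=0\})$ passes through $(0,0)$ and $(\pi,0)$ and is a vertical segment near each of them.
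\item[(c)] $(0,\pi)\times\{0\}\subset T(\{s>0\})$.
\end{itemize}

Fix a smooth, odd, $2\pi$-periodic function $\gamma$, positive on $(0,\pi)$, with $\gamma(\tau)=\tau$ for $|\tau|\le1$ and $\gamma(\tau)=\pi-\tau$ for $|\tau-\pi|\le1$. Fix $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. The shear
\[
T_1(\tau,s)=(\tau,\ s-\eta\gamma(\tau)\chi_0(s))
\]
maps $\{s>0\}$ onto $\{s>-\eta\gamma(\tau)\}$. In the disc of radius $1/2$ about $(k\pi,0)$, the boundary of this set is a diameter of slope $-(-1)^k\eta$.

Since $\int_0^{1/4}dt/t=\infty$, there is a smooth nonincreasing function $\beta$ with
\[
\beta(t)=\frac\pi2-\arctan\eta\ \text{ near }0,\qquad\beta(t)=0\ \text{ for }t\ge\frac14,\qquad|t\beta'(t)|\le\eta .
\]
Let $T_2$ rotate the circle of radius $t\le1/2$ about $(k\pi,0)$ through the angle $-(-1)^k\beta(t)$, for each $k\in\Z$, and fix all other points. Then $\|DT_2^{\pm1}\|\le1+\eta$, and $T=T_2\circ T_1$ satisfies (a) and (b). The map $T_2^{-1}$ sends $(0,\pi)\times\{0\}$ into $\{0<\tau<\pi,\ s\ge0\}$, which gives (c).

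\head{Step 2:} {\it The twist along the spiral.}

With $r=\varrho(\varphi+\tau)$, consider the covering of $A\times\R$ given by
\[
\Xi(\varphi,\tau,s)=\big(\Theta(\varphi,\tau),\ s\,\omega(r)\big).
\]
Define $\Psi_0(\Xi(\varphi,\tau,s))=\Xi(\varphi,T(\tau,s))$, and let $\Psi_0$ be the identity outside $A\times\R$. By (a), $\Psi_0$ is a well defined bijection of $\R^3$, equal to the identity outside $\{p\in A,\ |p_3|<\omega(|p|)\}$. It is a smooth diffeomorphism of the complement of the two circles $\partial A\times\{0\}$. It preserves $\varphi$ and changes $\varrho^{-1}(r)$ by at most $1$, so $\Psi_0^{\pm1}$ are continuous at these circles too.

For $|s|\le1$, \eqref{om} gives
\begin{align*}
\partial_\varphi\Xi&=re_\varphi+\omega e_r+s\omega\omega'e_3=a\,(e_\varphi+O(\delta)),\\
\partial_\tau\Xi&=\omega\,(e_r+s\omega'e_3)=\omega\,(e_r+O(\delta)),\qquad\partial_s\Xi=\omega\,e_3 .
\end{align*}
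Up to a factor $1+O(\delta)$, the Euclidean metric therefore pulls back to
\[
a^2d\varphi^2+\omega^2(d\tau^2+ds^2).
\]
Since $|\partial_\tau\log\omega|=|\omega'|\le\delta$, applying $T$ changes $\omega$ by a factor $1+O(\delta)$. Hence $\|D\Psi_0^{\pm1}\|\le1+C(\eta+\delta)$ off the two circles. Almost every segment avoids the circles, so $\Psi_0$ is bi-Lipschitz with this constant.

\head{Step 3:} {\it Conclusion.}

Let $S=\Psi_0(S_0)$, and let $X$ be given by Lemma \ref{lemspi} with $\Sigma=\R\times(0,\pi)$ and $h=0$. By (c), $X(D)=\Omega\times\{0\}$ lies in the region enclosed by $S$. By (b), near each of the two boundary curves $S$ is the vertical cylinder over that curve. So $X\in\CS$ and $X$ meets $S$ orthogonally. Lemma \ref{lemstat} shows that $X$ is stationary, and Lemma \ref{lemspi} gives (iii).

Take $\eta$, $\delta$ and $1/\ell$ small. We obtain $\Psi$ by conjugating $\Psi_0\circ\Psi_1$ with the similarity that normalizes the sphere, and we apply the same similarity to $X$. \qed

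\section{Construction of a $C^{1,\mu}$ support: the proof of Theorem \ref{thB}}\label{secB}

\head{Step 1:} {\it A spiral with snowflake edges.}

Fix $\delta=1/4$. Since $\mu<1$, we can choose $\kappa\in(1/4,1/2)$ with
\begin{equation}\label{kappa}
4\kappa^{2\mu}>1 .
\end{equation}
Let $g_1,\dots,g_4$ be the orientation preserving similarities of ratio $\kappa$ that map $[0,1]$ onto the successive oriented sides of the polygonal line with vertices
\[
0,\quad\kappa,\quad\tfrac12+i\sqrt{\kappa-\tfrac14},\quad1-\kappa,\quad1 .
\]
Their attractor $K$ is a von Koch arc. It has bounded turning, and its Hausdorff dimension is $d=\log4/\log(1/\kappa)>1$. It lies in an isosceles triangle with base $[0,1]$ and height less than $1/2$. Hence $\Gamma_0=\bigcup_{n\in\Z}(K+n)$ and $\Gamma_1=\Gamma_0+i$ are disjoint lines of bounded turning in the plane of $\varphi+i\tau$. Let $\Omega$ be the corresponding domain of Lemma \ref{lemspi}.

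\head{Step 2:} {\it The surfaces $X$ and $S$.}

Fix $\chi\in C_c^\infty(B_{1/4})$ with $\int\chi=1$. For $k\ge1$ set
\[
r_k=2^{-k^2},\qquad\Lambda_k=\{q\in r_k\Z^2:\ B(q,r_k)\subset B_3\setminus\overline\Omega\},
\]
\[
J_k(p)=r_k^\mu\sum_{q\in\Lambda_k}\chi\Big(\frac{p-q}{r_k}\Big),\qquad J=\sum_{k\ge1}J_k .
\]
Since $|J_k(p)-J_k(p')|\le Cr_k^\mu\min(1,|p-p'|/r_k)$, we have $J\in C^{0,\mu}$. Also $J=0$ on $\Omega$. With $\A(\xi)=\xi/\sqrt{1+|\xi|^2}$, consider the problem
\begin{equation}\label{pde}
\dv\A(\nabla h)=\eta\,\partial_1J\ \text{ in }B_3,\qquad h=0\ \text{ on }\partial B_3 .
\end{equation}
The Dirichlet problem for $\Delta h=\dv G$ with zero boundary data has a unique solution, and $\|h\|_{C^{1,\mu}}\le C\|G\|_{C^{0,\mu}}$ \cite[Section 8.11]{GT}. The smooth map $\xi\mapsto\xi-\A(\xi)$ vanishes to third order at $0$. For small $\eta>0$ the contraction principle thus gives a solution of \eqref{pde} with $\|h\|_{C^{1,\mu}(\overline{B_3})}\le C\eta$. In $\Omega$ this function solves the minimal surface equation, and so it is analytic there. Let $X=(v,h(v))$ be given by Lemma \ref{lemspi}.

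Choose $\chi_2\in C_c^\infty(B_3)$ with $\chi_2=1$ on $B_2$, and a smooth function $f_0\ge0$ with $\{f_0>0\}=\Omega$. Obtain $S$ from $S_0$ by replacing $B_3\times\{0\}$ with the graph of $\chi_2h-\eta f_0$. If $\ell$ is large and then $\eta$ is small, $S$ is embedded and, after normalization by a similarity, as close to $\mathbb S^2$ as we wish.

Since $f_0$ and $\nabla f_0$ vanish on $\partial\Omega$, we have $X\in\CS$, and $\nu=(-\nabla h,1)$ is normal to $S$ over $\partial\Omega$. Assertions (i) and (ii) follow from Lemma \ref{lemspi} and from $d>1$. It remains to prove the following.

\head{Claim.} {\it If $\phi\in H^{1/2}(\partial D,\R^3)$ and $\phi\cdot\nu(v)=0$ a.e., then $\phi=0$.}

\medskip
Indeed, every test map in \eqref{EL} then belongs to $H_0^1$. Since $X$ is harmonic, \eqref{EL} holds, and $X$ is stationary by Lemma \ref{lemstat}.

\head{Step 3:} {\it A discrete form of the $H^{1/2}$ norm.}

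We describe the norm by sums over a tree of arcs, in the spirit of Bourdon and Pajot \cite{BP}. Fix one of the countably many translates $K+n$, $K+n+i$, and let $\Theta_*$ be the composition of $\Theta$ with that translation. Constants may depend on this choice. For a word $\wi=i_1\cdots i_n$ in the letters $1,\dots,4$, of length $|\wi|=n$, put
\[
K_\wi=\Theta_*\big(g_{i_1}\circ\dots\circ g_{i_n}(K)\big),\qquad I_\wi=v^{-1}(K_\wi)\subset\partial D .
\]
Then $\diam K_\wi$ is comparable to $\kappa^{|\wi|}$.

Near $K_\emptyset$, a quasiconformal map straightens $\partial\Omega$. By reflection, $v$ extends quasiconformally to a neighbourhood of $I_\emptyset$. So $v^{-1}$ is quasisymmetric on $K_\emptyset$, and there is $c_0>0$ with
\begin{equation}\label{doub}
c_0|I_\wi|\le|I_{\wi j}|\le(1-c_0)|I_\wi|\qquad\text{for all }\wi\text{ and }j=1,\dots,4 .
\end{equation}
Define
\[
m_\wi=\frac1{|I_\wi|}\int_{I_\wi}\phi,\qquad
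\beta_\wi^2=\frac1{|I_\wi|^2}\int_{I_\wi}\int_{I_\wi}|\phi(s)-\phi(t)|^2\,ds\,dt .
\]
For a.e.\ $(s,t)$, the arcs containing both $s$ and $t$ are nested. Their lengths decrease geometrically and are at least $|s-t|$. Therefore
\begin{equation}\label{sum}
\sum_\wi\beta_\wi^2\le C\int_{\partial D}\int_{\partial D}\frac{|\phi(s)-\phi(t)|^2}{|s-t|^2}\,ds\,dt<\infty .
\end{equation}

Define $n_k$ by $\kappa^{n_k}\le r_k<\kappa^{n_k-1}$. The next lemma is proved in Appendix \ref{app}.

\begin{Lemma}\label{lemosc}
There is $c_1>0$ such that, for all large $k$, all words $\wi$ of length $n_k$ and all $\xi\in\R^2$,
\[
\osc_{K_\wi}\ \xi\cdot\nabla h\ \ge\ c_1|\xi|\,r_k^\mu .
\]
\end{Lemma}

\head{Step 4:} {\it The means at level $n_k$ are small on average.}

Let $|\wi|=n_k$, and let $m_\wi'\in\R^2$ be the horizontal part of $m_\wi$. Fix an integer $N$. Each $p\in K_\wi$ lies in some $K_\wj$, where $\wj$ extends $\wi$ by $N$ letters. Since $\phi\cdot\nu(v)=0$,
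\[
m_\wi\cdot\nu(p)=\frac1{|I_\wj|}\int_{I_\wj}\Big[(m_\wi-\phi)\cdot\nu(v)+m_\wi\cdot\big(\nu(p)-\nu(v)\big)\Big].
\]
By \eqref{doub} and the H\"older continuity of $\nabla h$,
\begin{equation}\label{mnu}
|m_\wi\cdot\nu(p)|\le Cc_0^{-N}\beta_\wi+C\kappa^{N\mu}r_k^\mu|m_\wi'|\qquad\text{for all }p\in K_\wi,
\end{equation}
with $C$ independent of $N$.

By Lemma \ref{lemosc}, the oscillation of $m_\wi\cdot\nu$ on $K_\wi$ is at least $c_1r_k^\mu|m_\wi'|$. Choosing $N$ with $4C\kappa^{N\mu}\le c_1$, we get $|m_\wi'|\le Cr_k^{-\mu}\beta_\wi$. The third component of $m_\wi$ equals $m_\wi\cdot\nu(p)+m_\wi'\cdot\nabla h(p)$, so by \eqref{mnu} it obeys the same bound. From \eqref{sum} and \eqref{kappa} we conclude that
\begin{equation}\label{avg}
4^{-n_k}\sum_{|\wi|=n_k}|m_\wi|^2\le C\,(4\kappa^{2\mu})^{-n_k}\longrightarrow0 .
\end{equation}

\head{Step 5:} {\it Proof of the claim.}

Put $\ep_n^2=\sum_{|\wj|\ge n}\beta_\wj^2$. By \eqref{sum}, $\ep_n\to0$. Fix $\wi$ of length $n$, and let $\overline m_l=4^{-l}\sum_{|\wj|=l}m_{\wi\wj}$. By \eqref{doub} and the Cauchy--Schwarz inequality,
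\[
|\overline m_{l+1}-\overline m_l|\le C\,4^{-l}\sum_{|\wj|=l}\beta_{\wi\wj}\le C\,2^{-l}\ep_n .
\]
We have $\overline m_0=m_\wi$, and $\overline m_{n_k-n}\to0$ by \eqref{avg}. Hence $|m_\wi|\le C\ep_n$ for every word of length $n$. Lebesgue's differentiation theorem gives $\phi=0$ a.e.\ on $I_\emptyset$. The arcs $I_\emptyset$ belonging to the various translates of $K$ cover $\partial D\setminus\{\pm1\}$. This proves the claim, and with it Theorem \ref{thB}. \qed

\section{Regularity on Lipschitz graphs}\label{secC}

\head{Proof of Theorem \ref{thC}.}
Put
\[
\theta=\arctan L\le\frac\pi4,\qquad F=X_x-iX_y,\qquad\lambda=|X_x|=|X_y|=\frac{|F|}{\sqrt2}.
\]
The map $F$ is holomorphic and square integrable, so $|F|\le C/y$ near each point of $I$.

Near a point of $I\setminus E$, $X$ differs from the Poisson integral of a compactly supported $W^{1,p}$ function by a harmonic function with zero trace. By the M.~Riesz theorem, $F$ is of Hardy class $p$ there. In particular $\nabla X$ has boundary values a.e., which give \eqref{cone} its meaning, and $\lambda>0$ a.e.\ on $I$.

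Since the trace lies in $S$, we have $|w_x|\le L|v_x|$ a.e.\ on $I$. Together with \eqref{cone} this gives
\begin{equation}\label{angles}
|w_x|\le\lambda\sin\theta,\qquad|w_y|\ge\lambda\cos\theta\qquad\text{a.e.\ on }I .
\end{equation}
Thus $\vartheta=\arctan(w_x/w_y)$ satisfies $|\vartheta|\le\theta$, and $iF_3=w_y+iw_x=\pm|\nabla w|e^{i\vartheta}$ a.e.\ on $I$.

\head{Step 1:} {\it The change of gauge.}

Define
\[
\psi(z)=\frac1\pi\int_I\frac{\vartheta(t)}{t-z}\,dt,\qquad W=ie^{-\psi}F,\qquad R=W_3 .
\]
The function $\im\psi$ is the Poisson integral of $\vartheta$, so $|\im\psi|\le\theta$. In $B^+$ we also have $|\re\psi|\le\frac\theta\pi\log(1+4y^{-2})$, and therefore
\begin{equation}\label{epsi}
|e^{\pm\psi}|\le Cy^{\alpha-1}.
\end{equation}
The conjugate exponent $p'$ satisfies $p'\theta<\pi/2$, because $p>1/\alpha$. Hence $|e^{-\psi}|^{p'}$ is bounded by the positive harmonic function $\re(e^{-p'\psi})/\cos(p'\theta)$, and $e^{-\psi}$ is of Hardy class $p'$ at every point of $I$. By H\"older's inequality, $W$ is of Hardy class $1$ at every point of $I\setminus E$.

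The boundary values of $R$ are real. Since $|\nabla w|=|w_y|/\cos\vartheta$, \eqref{angles} gives
\begin{equation}\label{ratio}
\frac{|W|}{\sqrt2\,|R|}=\frac\lambda{|\nabla w|}\le\frac{\cos\vartheta}{\cos\theta}\qquad\text{a.e.\ on }I .
\end{equation}
So near each point of $I\setminus E$ the function $R$ extends holomorphically, and then $W$ is bounded.

Let $E'$ be the set of points of $I$ in every neighbourhood of which $W$ is unbounded. It is a relatively closed subset of $I$ contained in $E$. Near each point of $I\setminus E'$, \eqref{epsi} gives $|\nabla X|\le Cy^{\alpha-1}$. By integration, $X$ is of class $C^{0,\alpha}$ up to the boundary there, and in particular $X(I\setminus E')\subset S$. It therefore suffices to show that $E'$ is empty.

Suppose it is not. Being countable and relatively closed, $E'$ has an isolated point, which we take as the origin. By reflection $R$ is holomorphic in a punctured disc about $0$, where $|R|\le C|y|^{-2}$. The mean value inequality for $|R|^{1/4}$ on $B(z,|z|/2)$ improves this to $|R|\le C|z|^{-2}$. Hence
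\[
R(z)=z^{-j}R_0(z),\qquad j\in\Z,\quad R_0\text{ holomorphic},\quad R_0(0)\in\R\setminus\{0\}.
\]
Fix a small $\rho$ such that $\overline{B_\rho}$ contains no zero of $R_0$ and no other point of $E'$.

\head{Step 2:} {\it In the half-disc $B^+_{\rho/2}$,}
\begin{equation}\label{slope}
\log\frac{\lambda\cos\theta}{|\nabla w|}\le y\left(C-\frac1{2\pi}\int_I\frac{\vartheta(t)^2}{|t-z|^2}\,dt\right).
\end{equation}

The map $W/R$ is holomorphic in $B_\rho^+$, so
\[
\sigma(z)=\log\frac{|W|\cos\theta}{\sqrt2\,|R|}+\frac y{2\pi}\int_I\frac{\vartheta(t)^2}{|t-z|^2}\,dt
\]
is subharmonic there. It is bounded outside each neighbourhood of $0$. By \eqref{ratio}, its nontangential limits are a.e.\ at most $\log\cos\vartheta+\vartheta^2/2\le0$. Comparison with Poisson integrals shows that $\limsup\sigma\le0$ at every point of $(-\rho,\rho)\setminus\{0\}$.

Consequently $\max(\sigma,0)$, extended by $0$ for $y\le0$, is subharmonic in $B_\rho\setminus\{0\}$. It is at most $C\log(2/|y|)$. By the mean value inequality it is then at most $C\log(2/|z|)$ near $0$.

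Let $m$ be the harmonic measure of the semicircle in $B_\rho^+$, and let $C$ bound $\sigma$ near that semicircle. The function $\sigma-Cm-\ep\re\big((z/i)^{-1/2}\big)$ tends to $-\infty$ at $0$. Applying the maximum principle to it and letting $\ep\to0$, we get $\sigma\le Cm$. Since $m\le Cy$ in $B^+_{\rho/2}$, \eqref{slope} follows.

\head{Step 3:} {\it We have $j=1$, and $|\nabla w|>\lambda\cos\theta$ in an open half-disc about $0$.}

By \eqref{slope}, $|W|\le C|R|$ near $0$. As $0\in E'$, this forces $j\ge1$. In the cone $|x|\le y$, \eqref{epsi} and $\alpha\ge1/2$ give
\[
|\nabla w|=|R|\,|e^\psi|\ge c\,|z|^{1/2-j}.
\]
Since $\nabla w\in L^2$, we must have $j=1$.

Suppose that $\int_I\vartheta^2t^{-2}dt<\infty$. Then $\int_I|\vartheta/t|\,dt<\infty$, so $\psi$ is bounded in the cone. This gives $|\nabla w|\ge c/|z|$ there, again contradicting $\nabla w\in L^2$. So the integral is infinite. By Fatou's lemma, the integral in \eqref{slope} tends to $\infty$ as $z\to0$, and the right-hand side of \eqref{slope} is negative near $0$.

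\head{Step 4:} {\it A chord of $S$ that is too steep.}

In polar coordinates $z=re^{i\varphi}$,
\[
w_\varphi+irw_r=izF_3=R_0(z)e^{\psi(z)} .
\]
For small $r$ the argument of the right-hand side is within $\pi/3$ of that of $R_0(0)\in\R$. Thus $w_\varphi\ne0$ and $|rw_r|\le2|w_\varphi|$.

The gradient lines of $w$ solve $d\log r/d\varphi=rw_r/w_\varphi$. For small $\ep$, the line through $i\ep$ therefore exists for $0<\varphi<\pi$, stays in $\{e^{-\pi}\ep\le r\le e^\pi\ep\}$, and has two endpoints $t_\pm\in I\setminus E'$. Along this line $w$ is strictly monotone and $|dw|=|\nabla w||dz|$. By conformality and Step 3,
\[
|dv|=\sqrt{\lambda^2-|\nabla w|^2}\,|dz|<L\,|dw| .
\]
Integrating, and then using $X(t_\pm)\in S$, we obtain
\[
|v(t_+)-v(t_-)|<L\,|w(t_+)-w(t_-)|\le L^2|v(t_+)-v(t_-)| .
\]
This is impossible for $L\le1$. Hence $E'$ is empty. \qed

\head{Proof of Theorem \ref{thD}.}
(i) Let $S=\{p_3=L|p_1|\}$ and $\theta=\arctan L$. Define $X$ by $X_2=0$ and $X_1+iX_3=e^{i\theta}z^\alpha$. It maps the upper half-plane conformally onto the sector $\{p_2=0,\ p_3>L|p_1|\}$, whose opening is $\pi-2\theta=\pi\alpha$. It meets $S$ orthogonally for $x\neq0$ and satisfies the hypotheses of Theorem \ref{thC} with $E=\{0\}$. Its H\"older exponent at $0$ is exactly $\alpha$.

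(ii) We place the spiral on the catenoid $h(r)=\operatorname{arcosh}r$. Since $a=\sqrt2$, on $(a,b)$ we have
\[
h'=1+O(\delta),\qquad k:=h'+1/h'=2+O(\delta),\qquad k'=O(1).
\]
Given $\eta>0$, choose a smooth $\pi$-periodic function $g$ with $g(0)=0$, $g'(0)=1$ and $-\eta\le g'\le1$. Set
\[
f=h(r)-k(r)\,\omega(r)\,g(\tau)\qquad\text{in }A,
\]
and put $f=h(a)$ for $r\le a$ and $f=h(b)$ for $r\ge b$. This function is continuous on $\R^2$ and smooth off $\partial A$. By \eqref{om} and \eqref{tau}, in $A$ we have
\[
\nabla f=h'e_r-kg'(\tau)\Big(e_r-\frac\omega re_\varphi\Big)-(k\omega)'g(\tau)\,e_r=(1-2g'(\tau))\,e_r+O(\delta).
\]
So the Lipschitz constant of $f$ is at most $1+2\eta+O(\delta)$, which is less than $L$ for small $\eta$ and $\delta$.

On the curves $\tau\in\pi\Z$ we have $f=h$ and
\[
1+\nabla f\cdot\nabla h=1+h'^2-kh'=0 .
\]
The graph $S$ of $f$ therefore crosses the catenoid orthogonally along these curves. Let $X$ be given by Lemma \ref{lemspi} with $\Sigma=\R\times(0,\pi)$. It is discontinuous at $\pm1$, and it is stationary by Lemma \ref{lemstat}. \qed

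\appendix
\section{Oscillation Estimate}\label{app}

We keep the notation of Section \ref{secB}.

\head{Proof of Lemma \ref{lemosc}.}
Suppose the lemma is false. Then along a sequence $k\to\infty$ there are words $\wi_k$ of length $n_k$ and unit vectors $\xi_k\to\xi$ with
\begin{equation}\label{contra}
r_k^{-\mu}\osc_{K_{\wi_k}}\ \xi_k\cdot\nabla h\longrightarrow0 .
\end{equation}
We pass to subsequences without further mention.

\head{Step 1:} {\it Blow-up.}

Choose $p_k\in K_{\wi_k}$ with $p_k\to p_\infty$, and put
\[
H_k(p)=r_k^{-1-\mu}\big[h(p_k+r_kp)-h(p_k)-r_k\nabla h(p_k)\cdot p\big].
\]
These functions are locally bounded in $C^{1,\mu}$, so $H_k\to H$ in $C^1_{loc}(\R^2)$.

The sets $(K_{\wi_k}-p_k)/r_k$ converge to an image $K_\infty$ of $K$ under an invertible affine map, because $\Theta_*$ is a diffeomorphism near $K$ and $\kappa^{n_k}/r_k\in(\kappa,1]$. By \eqref{contra} and $\nabla H_k(0)=0$,
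\begin{equation}\label{zero}
\partial_\xi H=0\qquad\text{on }K_\infty .
\end{equation}

The sets $(\Lambda_k-p_k)/r_k$ converge locally to a subset $\Lambda$ of a translate of $\Z^2$, at distance at least $1$ from $K_\infty$. This subset is not empty. Indeed, $\partial\Omega$ is straightened near $K_\emptyset$ by a quasisymmetric map, so $B(p_k,Cr_k)\setminus\overline\Omega$ contains a disc of radius $2r_k$, and hence a point of $\Lambda_k$.

Only the $k$-th generation of $J$ survives in the limit. For $l<k$, the function $J_l$ vanishes within distance $r_{k-1}/2$ of $\overline\Omega$, and $r_{k-1}/r_k\to\infty$. The terms with $l>k$ add up to $O(r_{k+1}^\mu)=o(r_k^\mu)$. Now \eqref{pde} reads
\[
\dv\frac{\A\big(\nabla h(p_k)+r_k^\mu\nabla H_k\big)-\A\big(\nabla h(p_k)\big)}{r_k^\mu}=\eta\,\partial_1\big[r_k^{-\mu}J(p_k+r_k\,\cdot)\big].
\]
Letting $k\to\infty$ gives
\begin{equation}\label{lim}
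\dv(M\nabla H)=\eta\sum_{q\in\Lambda}\partial_1\chi(\cdot-q),
\end{equation}
where $M=D\A(\nabla h(p_\infty))$ is constant, symmetric and positive definite. In particular $H$ is smooth.

\head{Step 2:} {\it The contradiction.}

On the connected open set $U=\R^2\setminus\bigcup_{q\in\Lambda}\overline B(q,1/4)$, the function $\partial_\xi H$ is harmonic after a linear change of variables. The zero set of a nontrivial harmonic function on a plane domain has dimension at most $1$. Since $K_\infty\subset U$ has dimension $d>1$, \eqref{zero} implies that $\partial_\xi H=0$ on $U$.

Fix $q\in\Lambda$. Let $N$ be a symmetric matrix with $\operatorname{tr}(MN)=0$, and let $Q(p)=\frac12p\cdot Np$, so that $\dv(M\nabla Q)=0$. The function $\partial_\xi H$ vanishes near $\partial B(q,1/2)$. Integrating by parts and using \eqref{lim}, we find
\[
0=\int_{B(q,1/2)}Q\,\dv(M\nabla\partial_\xi H)=\eta\int Q\,\partial_\xi\partial_1\chi(\cdot-q)=\eta\;e_1\cdot N\xi .
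\]
This holds for every such $N$, so $e_1\otimes\xi+\xi\otimes e_1$ is a multiple of $M$. But this matrix is nonzero and has determinant $-\xi_2^2\le0$, whereas $\det M>0$. \qed

\end{document}
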